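# The Capacity Ceiling of the Massive MIMO Forward Link in Cellular Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that pilot contamination limits the forward-link Shannon capacity of large noncooperative cellular networks with IID Rayleigh fading. Suppose there are $K$ users per cell and $\tau\ge K$ pilot symbols per fading block. The capacity per cell, maximized over the number of antennas and the power, is then of order $K(1+\log(\tau/K))$ per data symbol. The converse covers every pilot design, user association, precoder and code. With orthogonal pilots, this ceiling equals $(\eta+o(1))K\log(\tau/K)$ as $\tau/K\to\infty$, where $\eta$ is the path loss exponent. Conjugate beamforming attains both expressions. The results apply to every stationary and ergodic layout of base stations, with or without shadowing.

## I. Introduction

The spectral efficiency of conjugate beamforming saturates as antennas are added to the base stations (BSs), because pilots must be reused [1]. Its system-level performance has been analyzed with pilot contamination [2], [3] and, for very general network geometries, without it [4]. These analyses concern particular transmitters and receivers. They leave open whether the saturation is a property of the network itself.

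There are reasons to doubt that it is. The saturation disappears with data sharing among BSs [5] or with suitable spatial correlation [6], and blind estimation has been proposed as a remedy [7]. Even without cooperation or correlation, a fixed number of cells can attain unbounded rates by decoding the contaminating signals [8]. Indeed, as the arrays grow, the forward link becomes an interference network with known gains and vanishing noise. Generic networks of that kind, of any finite size, retain half of their degrees of freedom through interference alignment [9], [10]. The ceilings in [11], [12] do not settle the matter, since they are ceilings in the power and rest on fading uncertainty that channel hardening removes.

We show that the saturation is fundamental once the network is large, and we characterize its level (Theorem 1). To our knowledge, this is the first converse for the pilot-contaminated forward link that covers all codes and is uniform in the number of antennas. It implies the following.

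- Interference decoding, interference alignment, pilot design and blind estimation cannot remove the ceiling, even in combination.
- Conjugate beamforming attains the ceiling within a factor that does not depend on the numbers of users and pilots.
- With orthogonal pilots, that factor tends to one as the reuse factor grows.
- A backhaul raises our upper bounds by no more than its own rate.

The results have limitations. The fading is IID, and the users do not feed back what they receive. The constants in the converse are too large for numerical use. For arbitrary pilots we determine the order of the ceiling, but not its leading constant.

Section II gives the model and the main theorem, and Section III the lower bound. Sections IV and V supply the tools for the converse, which is carried out in Sections VI and VII. Section VIII treats blind estimation and backhaul, and Section IX concludes.

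## II. Network Modeling

Each BS has $N_{\rm a}$ antennas and each user has one. Logarithms are natural.

### A. Large-scale Modeling

The BSs form a stationary and ergodic point process $\Phi_{\sf b}\subset\mathbb R^2$ of unit density, for instance a randomly shifted lattice or a Poisson point process (PPP). The users form an independent PPP of density $K$. The large-scale gain between BS $\ell$ and user $j$, at distance $r_{\ell j}$, is
$$G_{\ell j}=\chi_{\ell j}\,r_{\ell j}^{-\eta},\qquad \eta>2 .$$
The shadowing coefficients $\chi_{\ell j}>0$ are IID, independent of the positions, and satisfy $\mathbb E[\chi^p]<\infty$ for every real $p$. This includes lognormal shadowing of any strength, and no shadowing. The network of size $R$ consists of the nodes in $\mathcal W=[0,R)^2$.

### B. Small-scale Modeling

The reciprocal channels $h_{\ell j}\sim\mathcal N_{\mathbb C}(0,I_{N_{\rm a}})$ are independent across links and across blocks of $N_{\rm c}$ symbols. Nobody knows them in advance. In each block, user $j$ sends a pilot $p_j\in\mathbb C^\tau$ with $\|p_j\|^2\le\tau P$, and BS $\ell$ observes
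$$\Psi_\ell=\sum_j\sqrt{G_{\ell j}}\,h_{\ell j}p_j^*+Z_\ell .$$
In each of the other $N_{\rm c}-\tau$ symbols, user $j$ observes
$$y_j=\sum_\ell\sqrt{G_{\ell j}}\,h_{\ell j}^*x_\ell+z_j .$$
All noise samples are IID $\mathcal N_{\mathbb C}(0,1)$. We assume $0<K\le\tau<N_{\rm c}$ and call $L=\tau/K$ the reuse factor.

The pilots may change from block to block. They are called *orthogonal* if each user keeps one of $\tau$ orthogonal sequences throughout, with an arbitrary amplitude in each block. We then take these sequences to be the coordinate vectors.

### C. Capacity Ceiling

User $j$ wants an independent message $w_j$, available only at its serving BS $b(j)$. A code spans any number of blocks. The signal $x_\ell$ is an arbitrary function of the messages of BS $\ell$, its observations in all blocks, and private randomness. Its average power is at most $P$. The association, pilots, encoders and decoders may depend on all positions and all large-scale gains.

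Let $C_R$ be the sum capacity per symbol, optimized over all these choices. The *ceiling* is
$$\bar C=\sup_{N_{\rm a},P}\ \limsup_{R\to\infty}\frac{\mathbb E[C_R]}{R^2},$$
and $\bar C^{\perp}$ is the same quantity with orthogonal pilots. To factor out the load and the overhead, write
$$\bar C=\Big(1-\frac{\tau}{N_{\rm c}}\Big)K\,\mathsf C,\qquad \bar C^\perp=\Big(1-\frac{\tau}{N_{\rm c}}\Big)K\,\mathsf C^\perp .$$

**Theorem 1.** *There are constants $c_1,c_2>0$ such that*
$$c_1(1+\log L)\le \mathsf C^\perp\le\mathsf C\le c_2(1+\log L).\tag{1}$$
*Moreover, for every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that*
$$\big|\mathsf C^\perp-\eta\log L\big|\le\varepsilon\log L+c_\varepsilon .\tag{2}$$
*None of the constants depends on $K$, $\tau$ or $N_{\rm c}$. Conjugate beamforming achieves the lower bounds.*

The theorem follows from Propositions 1 and 3. Throughout, $c$ denotes a constant that may change from line to line. It never depends on $K,\tau,N_{\rm c},N_{\rm a},P,R$ or the code.

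## III. Conjugate Beamforming

Let each user be served by its strongest BS and draw one of the $\tau$ pilots at random. As in [1], [2], only the co-pilot interference survives as $N_{\rm a}\to\infty$. It comes from distances of order $\sqrt L$ and its power is proportional to the squared gains, so the signal-to-interference ratio is of order $L^\eta$.

**Proposition 1.** *For every $\varepsilon\in(0,1)$ there is $\kappa_\varepsilon>0$, independent of $K,\tau,N_{\rm c}$, such that conjugate beamforming gives*
$$\mathsf C^\perp\ge(1-\varepsilon)\log(1+\kappa_\varepsilon L^\eta).$$

*Proof.* See Appendix A. ∎

## IV. An Equivalent Channel

The first step of the converse eliminates the antennas. Fix the network and a scheme spanning $M$ blocks. We work in real coordinates, in which each user observes $n=2M(N_{\rm c}-\tau)$ samples, scaled to have unit noise variance.

Divide the users into *groups*. With orthogonal pilots, there is one group per pilot and we set $\tau'=1$. Otherwise, all users form one group and $\tau'=\tau$.

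**Lemma 1.** *For each group $\mathcal J$ there are random vectors $v_\ell=(a_\ell,e_\ell)\in\mathbb R^{\tau'n}\times\mathbb R^n$ with the following properties.*

1. *The pairs formed by $v_\ell$ and the messages of BS $\ell$ are independent across $\ell$.*
2. *For each $j\in\mathcal J$, the joint law of the messages and the observation $y_j$ is that of the channel*
$$y_j=\sum_\ell H_{\ell j}v_\ell+z,\qquad H_{\ell j}=\Big[\,G_{\ell j}P_j\quad \sqrt{G_{\ell j}}\,(I-\Gamma_{\ell j})^{1/2}\Big],$$
*where $z\sim\mathcal N(0,I_n)$ and $P_jP_j^{\sf T}\preceq\tau P\,I$.*
3. *$\Gamma_{\ell j}$ is diagonal, with entries in $[0,1]$ that are constant on each fading block. The numbers $\gamma_{\ell j}=\operatorname{tr}(\Gamma_{\ell j})/n$ satisfy $\sum_{j\in\mathcal J}\gamma_{\ell j}\le\tau'$.*
4. *The law of $v_\ell$ is unchanged if the part of $e_\ell$ in any one fading block is negated.*
5. *The average of $\mathbb E|v_{\ell,i}|$ over the coordinates $i$ is at most $\sqrt{2N_{\rm a}P}$.*

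*Proof.* See Appendix B. ∎

The vector $a_\ell$ reaches the users through the channel estimates, and $e_\ell$ through the estimation errors.

Call a matrix *invariant* if it commutes with the sign changes in item 4. This means that $\Sigma=\Sigma^a\oplus\Sigma^e$, where $\Sigma^e$ has one diagonal block per fading block. Put
$$\Sigma[g]=g^2\Sigma^a\oplus g\,\Sigma^e,\qquad \Pi_j=[\,P_j\quad I\,].$$
For invariant $\Sigma\succeq0$, dropping the indices, $H\Sigma H^{\sf T}=G^2P_j\Sigma^aP_j^{\sf T}+G(I-\Gamma)\Sigma^e$. Hence, for every $g>0$,
$$H\Sigma H^{\sf T}\preceq\max\{1,G/g\}^2\;\Pi\,\Sigma[g]\,\Pi^{\sf T},\tag{3}$$
$$\Pi\,\Sigma[g]\,\Pi^{\sf T}\preceq\max\{1,g/G\}^2\;H\Sigma H^{\sf T}+g\,\Gamma\Sigma^e .\tag{4}$$

## V. Gaussianity of the Interference

We wish to treat the interference from many distant BSs as Gaussian noise. There are two obstacles. Part of the interference may be decodable, and the dimension $n$ is unbounded relative to the number of interferers. The next two lemmas address these in turn.

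A vector $x$ is *$Q$-subgaussian* if $\mathbb E[e^{\lambda^{\sf T}x}]\le e^{\lambda^{\sf T}Q\lambda/2}$ for all $\lambda$. It then has zero mean and covariance at most $Q$. For a finitely supported $v$ and $Q\succ0$, define
$$\varphi(Q)=\min_U\Big\{I(v;U)+\tfrac12\operatorname{tr}\big(Q^{-1}\Sigma_U\big)\Big\},\qquad \Sigma_U=\mathbb E[\operatorname{Cov}(v|U)],\tag{5}$$
where $U$ ranges over finite-valued random descriptions of $v$.

**Lemma 2.** *The minimum in (5) is attained, and:*

1. *For every minimizer, $v-\mathbb E[v|U]$ is $Q$-subgaussian given $U$. In particular, $\Sigma_U\preceq Q$.*
2. *If $Q$ is invariant and $v$ has the symmetry of Lemma 1, then $\Sigma_U$ is invariant for some minimizer.*
3. *If $Q\succeq qI$, then $\varphi(Q)\le c\sum_i(\mathbb E|v_i|/\sqrt q)^{1/2}$.*

*Proof.* See Appendix C. ∎

Item 1 is a form of the optimality condition of rate-distortion theory [13]. Austin [14] uses related decompositions of a measure into concentrated parts.

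**Lemma 3.** *Let $(x_\ell,U_\ell)$, $\ell=1,\dots,k$, be independent and finitely supported, with $x_\ell\in\mathbb R^n$ being $\theta F$-subgaussian given $U_\ell$. Let $z\sim\mathcal N(0,F)$ be independent of them, with $F\succ0$. Then, for an absolute constant $c$,*
$$h\Big(\sum_\ell x_\ell+z\,\Big|\,U_1,\dots,U_k\Big)\ge\frac12\log\det\Big(2\pi e\Big(F+\sum_\ell\operatorname{Cov}(x_\ell)\Big)\Big)-c\,n\,k\,\theta^{3/2}.$$

*Proof.* See Appendix D. ∎

The error per dimension does not depend on $n$. The proof relies on the subgaussian comparison theorem of van Handel [15] and a coupling of Hua, Song and Tudose [16]. Martingale embeddings were applied to central limit theorems in [17], and Wasserstein distances to interference channels in [18].

## VI. Raising the Noise Across Scales

If the interference contains nearly Gaussian noise, then adding a weaker Gaussian noise of the same shape costs almost no rate. The added noise then plays the role of $z$ in Lemma 3 for closer and stronger interferers. We repeat this from the scale of the network down to the scale of the pilot reuse.

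### A. Scales

Fix an integer $T\ge100\eta$, on which constants may now depend. Let $\vartheta=1$ for orthogonal pilots and $\vartheta=L$ otherwise. Put $m_*=m^\circ\vartheta^{2T^4}$, where $m^\circ$ is a large constant, and assume $R^2>m_*$.

The only square of level $0$ is $\mathcal W$, of area $m_0=R^2$. While $m_s>m_*$, split each square of level $s$ into $\lceil m_s^{1/(2T^2)}\rceil^2$ equal squares of level $s+1$ and area $m_{s+1}$. Let $S$ be the last level. Then
$$\max\{4,m_s^{1/T^2}\}\le m_s/m_{s+1}\le4m_s^{1/T^2}.\tag{6}$$
Define $\eta'=\eta(1+6/T)$ and
$$g_s=m_s^{-\eta/2},\qquad \alpha_s=m_s^{1/T^4},\qquad \Lambda_s=m_s^{\eta(1+5/T)/T^2},\qquad \mu_s=m_s^{\eta/T}.$$
Here $g_s$ is the nominal gain at level $s$, and $1\le\alpha_s\le\Lambda_s\le\mu_s$. Comparing exponents with the help of (6), we can choose $m^\circ$ so that $m_S\ge\sqrt{m_*}$ and, whenever the levels involved exist,
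$$(m_s/m_{s+1})^{\eta(1+3/T)}\le\Lambda_{s+1}/\alpha_s,\tag{7}$$
$$1+\Lambda_s\le(m_s/m_{s+1})^{\eta'},\qquad 1+\mu_s^4m_s^\eta\le m_s^{\eta'},\tag{8}$$
$$m_s/m_{s+T}\ge m_s^{1/(2T)},\qquad m_s/m_{s'}\le m_s^{3/(2T)}\quad(s\le s'\le s+T).\tag{9}$$
Since $\alpha_S\ge\vartheta$ and $m_s\ge4^{S-s}m_S$, we also have
$$\sum_{s=0}^S\frac{\vartheta\,(S+1-s)+\log m_s}{\alpha_s}\le c .\tag{10}$$

### B. A Bound for All Codes

Fix a group $\mathcal J$. Let $\mathcal A$ be the set of BSs serving a user of $\mathcal J$, and let $\mathcal A_B$ be those in the square $B$. Let $u_B$ count the users of $\mathcal J$ that lie in $B$ or are served from $B$. If $B$ has level $s$, put
$$k_B=\min\{u_B,\ |\Phi_{\sf b}\cap B|+m_s\}+m_s/L .\tag{11}$$
Then $k_B\ge|\mathcal A_B|$, and $k_{B'}\le k_B$ when $B'\subset B$.

For a given user $j\in\mathcal J$ we use the following notation.

- $B_s$ is the square of level $s$ containing $j$, and $k_s=k_{B_s}\ge1$.
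- $\sigma$ is the last level at which $B_s$ contains $b(j)$, and $G_j=G_{b(j)j}$.
- A BS $\ell\in\mathcal A_{B_s}$ is *good* at level $s$ if $\ell\ne b(j)$ and $g_s/\mu_s\le G_{\ell j}\le\mu_sg_s$.
- $\beta_s$ is the number of BSs in $\mathcal A_{B_s}$ that are not good.

The cost of raising the noise of user $j$ at level $s$ will be at most
$$\Delta_s=\min\Big\{\log(1+\Lambda_s),\ \ \frac1{\mu_s}+\frac{c\,\mu_s^9}{\sqrt{k_s}}+\frac{\Lambda_s}{k_s}\Big(\beta_s+\sum_{\ell\in\mathcal A_{B_s}}\gamma_{\ell j}\Big)\Big\}.\tag{12}$$
Adding a term for the rate that survives the raised noise, define
$$E_j=\sum_{s<\sigma}\Delta_s+\log\Big(1+\frac{\mu_\sigma^4}{k_\sigma}\max\{1,G_j/g_\sigma\}^2\Big).\tag{13}$$
Order the users, and let $w_{<j}$ be the messages of the earlier users served by $b(j)$.

**Proposition 2.** *With $q=R^\eta/\big((1+\tau P)(|\mathcal J|+R^2)\big)$, every code satisfies*
$$\frac2n\sum_{j\in\mathcal J}I(w_j;y_j|w_{<j})\le\sum_{j\in\mathcal J}E_j+2\tau'\sum_{s<S}\frac{S-s}{\alpha_s}\sum_{B\text{ of level }s}k_B+c\,(S+1)\,\tau'|\mathcal A|\Big(\frac{N_{\rm a}P}{q}\Big)^{1/4}.\tag{14}$$

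*Proof.* See Appendix E. ∎

The antennas and the power appear only in the last term, which is negligible per cell as $R\to\infty$.

## VII. Spectral Efficiency

It remains to average (14) over the network. A level is costly only if much of the user's group within $B_s$ is concentrated in the far smaller square $B_{s+T}$. A pilot assignment can arrange this, but the local density of the group then rises as we descend. That density is essentially confined between $1/L$ and $1$. The costly levels therefore span an area ratio of at most about $L$, which is worth $\eta\log L$.

**Proposition 3.** *For every integer $T\ge100\eta$,*
$$\mathsf C^\perp\le\eta_T\log L+c,\qquad \mathsf C\le(\eta_T+5\eta T^4)\log L+c,\qquad \eta_T=\eta\,\frac{(1+6/T)^2}{1-20\eta/T},$$
*where $c$ depends only on $T$, $\eta$ and the shadowing distribution.*

*Proof.* See Appendix F. ∎

Fixing $T$ gives the upper bound in (1). Since $\eta_T\to\eta$, a large $T$ gives the upper bound in (2). With Proposition 1, this proves Theorem 1.

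**Example 1.** Fix $K$ and let $N_{\rm c}\to\infty$. With orthogonal pilots, the ceiling optimized over $\tau\ge K$ is $(\eta+o(1))K\log N_{\rm c}$. Conjugate beamforming with $\tau=\lfloor N_{\rm c}/\log N_{\rm c}\rfloor$ attains it.

**Example 2.** Let $K\le\tau$ be optimized as well. Since $K(1+\log(\tau/K))\le\tau$, the ceiling is of order $N_{\rm c}$. This order is attained at $K=\tau=\lfloor N_{\rm c}/2\rfloor$.

Theorem 1 is consistent with [8]. In a fixed finite network, time division among the cells already yields a rate that grows as $\log N_{\rm a}$. The theorem shows that no scheme achieves unbounded growth per cell uniformly in the network size.

## VIII. Impact of Blind Estimation and Backhaul

### A. Blind Estimation

Suppose that the reverse-link signals $p_j$ contain data. They are then random and unknown to the BSs, but independent of the forward-link messages, the fading and the noise. Conditioning on them can only increase $I(w_j;y_j|w_{<j})$, and it turns them into pilots.

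The forward-link power enters the converse only through item 3 of Lemma 2, whose bound is concave and can be averaged over the conditioning. The upper bound in (1) therefore holds, with $\tau$ counting all reverse-link symbols.

### B. Backhaul

Suppose that the BSs may confer interactively about their messages and pilot observations, exchanging a total of $R^2C_{\sf b}$ nats per symbol. Let $\mathcal M$ be the transcript. By the chain rule and the independence of the messages,
$$\sum_jI(w_j;y_j|w_{<j})\le H(\mathcal M)+\sum_jI(w_j;y_j|w_{<j},\mathcal M).$$
Each entry of the transcript depends only on one BS's data and on earlier entries. The data of different BSs thus remain independent given $\mathcal M$, and the estimation errors are independent of $\mathcal M$. Items 1–4 of Lemma 1 hold conditionally, and item 5 holds on average, which suffices as above. The upper bounds on $\bar C$ and $\bar C^\perp$ therefore increase by at most $C_{\sf b}$.

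## IX. Conclusion

In a large noncooperative network with IID fading, the pilot contamination ceiling belongs to the channel. Conjugate beamforming attains its order and, with orthogonal pilots, its leading term. It remains open whether nonorthogonal or hopping pilots can improve on the constant $\eta$, and whether feedback from the users can remove the ceiling.

## Appendix A: Proof of Proposition 1

In the infinite network, let $b(j)$ be the strongest BS of user $j$, and let $\pi(j)$ be IID uniform on $\{1,\dots,\tau\}$. The load $K_\ell$ of a BS has mean $K$ by mass transport, so it is almost surely finite. So are $\sum_jG_{\ell j}$ and $\sum_\ell G_{\ell j}$, because $\eta>2$.

Take $P=1$ and unit-norm pilots. Let $\psi_{\ell,\pi}$ be column $\pi$ of $\Psi_\ell$. A BS in $\mathcal W$ is silent if $K_\ell(1+\sum_jG_{\ell j})>\sqrt{N_{\rm a}}$, this quantity being computed in the infinite network. Otherwise it sends
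$$x_\ell=N_{\rm a}^{-3/4}\sum_{j\in\mathcal W:\,b(j)=\ell}\psi_{\ell,\pi(j)}\,s_j,\qquad s_j\sim\mathcal N_{\mathbb C}(0,1),$$
which meets the power constraint.

The coefficient $\sqrt{G_{\ell j}}\,h_{\ell j}^*\psi_{\ell,\pi}$ has mean $N_{\rm a}G_{\ell j}\mathbb 1\{\pi(j)=\pi\}$ and variance $G_{\ell j}\mathbb E\|\psi_{\ell,\pi}\|^2$. By the standard hardening bound [19], a user whose BS is active and lies in $\mathcal W$ achieves, per data symbol,
$$\log\Big(1+\frac{G_j^2}{I_j+N_{\rm a}^{-1/2}(1+\sum_\ell G_{\ell j})}\Big),\qquad I_j=\sum_{i\ne j:\,\pi(i)=\pi(j)}G_{b(i)j}^2,$$
where the sums may be extended to the infinite network. Let $R\to\infty$ and then $N_{\rm a}\to\infty$. Campbell's formula and Fatou's lemma give $\mathsf C^\perp\ge\mathbb E\log(1+G_0^2/I_0)$, where user $0$ is added at the origin.

The serving BSs of the other users of pilot $\pi(0)$, counted with multiplicity, form a stationary process of density $1/L$. This process is independent of the shadowing of user $0$. It has a point within distance $r$ with probability at most $\pi r^2/L$. Its points beyond $r$ contribute at most $c\,r^{2-2\eta}/L$ to $I_0$ on average. Markov's inequality with $r^2=Lx^{-1/\eta}$ gives
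$$\mathbb P[L^\eta I_0>x]\le c\,x^{-1/\eta}.$$
Finally, $G_0>0$ almost surely and its law does not depend on $K$ or $\tau$. For a small enough $\kappa_\varepsilon$, therefore, $\mathbb P[G_0^2/I_0\ge\kappa_\varepsilon L^\eta]\ge1-\varepsilon$. ∎

## Appendix B: Proof of Lemma 1

In a given block, let $\Xi_\ell=I+\sum_jG_{\ell j}p_jp_j^*$. Gaussian conditioning gives
$$h_{\ell j}=\sqrt{G_{\ell j}}\,\Psi_\ell\Xi_\ell^{-1}p_j+\sqrt{1-\Gamma_{\ell j}}\;\xi_{\ell j},\qquad \Gamma_{\ell j}=G_{\ell j}\,p_j^*\Xi_\ell^{-1}p_j .$$
For fixed $j$, the vectors $\xi_{\ell j}\sim\mathcal N_{\mathbb C}(0,I)$ are independent across BSs and blocks. They are also independent of everything that the BSs know. Since only one user is considered at a time, we may replace them by fresh vectors $\xi_\ell$ that do not depend on $j$. For each data symbol, put
$$a_\ell=\Xi_\ell^{-1}\Psi_\ell^*x_\ell,\qquad e_\ell=\xi_\ell^*x_\ell .$$
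BS $\ell$ then contributes $G_{\ell j}p_j^*a_\ell+\sqrt{G_{\ell j}(1-\Gamma_{\ell j})}\,e_\ell$ to $y_j$. With orthogonal pilots, retain only the coordinate of $a_\ell$ that belongs to the group. Stacking real and imaginary parts, scaled by $\sqrt2$, gives items 1 and 2.

In each block, $\sum_j\Gamma_{\ell j}=\operatorname{tr}(I-\Xi_\ell^{-1})\le\tau$. With orthogonal pilots, the sum over one group is a diagonal entry of $I-\Xi_\ell^{-1}$, hence at most $1$. This is item 3. Item 4 follows from the symmetry of $\xi_\ell$.

A column of $\Psi_\ell\Xi_\ell^{-1}$ has mean squared norm $N_{\rm a}(\Xi_\ell^{-1})_{ii}\le N_{\rm a}$, and $\mathbb E\|\xi_\ell\|^2=N_{\rm a}$. The Cauchy–Schwarz inequality and the power constraint give item 5. ∎

## Appendix C: Proof of Lemma 2

Let $\nu$ be the law of $v$. Choosing $U$ amounts to writing $\nu$ as a mixture of posteriors $\rho$. The objective is the mixture average of the continuous function $D(\rho\|\nu)+\frac12\operatorname{tr}(Q^{-1}\operatorname{Cov}_\rho)$ on a simplex. By compactness and Carathéodory's theorem, a finite mixture attains the minimum.

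*Item 1.* Let $\rho$ be a posterior of a minimizer, let $\rho'\ll\rho$, and let $\delta$ be the mean of $\rho'$ minus that of $\rho$. For small $\epsilon$, split $\rho$ into $\rho'$, with weight $\epsilon$, and $(\rho-\epsilon\rho')/(1-\epsilon)$. Per unit weight of $\rho$, the objective changes by
$$\epsilon\big(D(\rho'\|\rho)-\tfrac12\delta^{\sf T}Q^{-1}\delta\big)+O(\epsilon^2).$$
Hence $D(\rho'\|\rho)\ge\frac12\delta^{\sf T}Q^{-1}\delta$. The Gibbs variational formula then gives
$$\log\mathbb E_\rho\big[e^{\lambda^{\sf T}(v-\mathbb E_\rho v)}\big]=\max_{\rho'}\{\lambda^{\sf T}\delta-D(\rho'\|\rho)\}\le\tfrac12\lambda^{\sf T}Q\lambda .$$

*Item 2.* Let $O$ be uniform on the group of sign changes and independent of $v$. Describe $v$ by $O$ together with an optimal description of $Ov$. The objective is unchanged, and $\Sigma_U$ is replaced by its group average.

*Item 3.* Let $U_i$ be the integer nearest to $v_i/\sqrt q$, and let $x=\mathbb E|v_i|/\sqrt q$. The mean squared rounding error is at most $\min\{x,1\}\le\sqrt x$, and $\mathbb E|U_i|\le2x$. Comparing $|U_i|$ with a geometric variable and accounting for the sign,
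$$H(U_i)\le\log(1+2x)+2x\log\Big(1+\frac1{2x}\Big)+\min\{1,2x\}\log2\le c\sqrt x .$$
Summing over $i$ completes the proof. ∎

## Appendix D: Proof of Lemma 3

We use four known results. Write $X\le_{\rm cx}Y$ if $\mathbb Ef(X)\le\mathbb Ef(Y)$ for all convex $f$, and let $Z\sim\mathcal N(0,I_n)$.

- **(F1)** [15, Theorem 1.1]. If $X$ is centered and $\mathbb P[|\lambda^{\sf T}X|>x]\le2e^{-x^2/2}$ for all unit $\lambda$ and $x\ge0$, then $X\le_{\rm cx}c_0Z$ for an absolute constant $c_0\ge1$.
- **(F2)** [16, Section 3]. Let $X$ be centered and finitely supported, and let $Y$ be a centered nondegenerate Gaussian vector with $X\le_{\rm cx}(1-\epsilon)Y$ for some $\epsilon\in(0,1)$. Then there is a coupling with $\mathbb E[Y|X]=X$ in which each conditional law of $Y$ has a log-concave density relative to the law of $Y$.
- **(F3)** [20]. A law with a log-concave density relative to $\mathcal N(0,\beta I)$ is the law of a $\sqrt\beta$-Lipschitz function of $Z$.
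- **(F4)** [21]. For square-integrable $X,Y$ with equal means, $W_2^2(X,Y)\le4\sup_f|\mathbb Ef(X)-\mathbb Ef(Y)|$. Here $W_2$ is the quadratic Wasserstein distance, and the supremum is over functions with a $1$-Lipschitz gradient.

By a linear change of variables, assume $F=I$. Put $\beta=4c_0^2\theta$. The entropy deficit in the lemma never exceeds $nk\theta/2$, so we may assume $\beta\le1/4$. At first, suppose that the $U_\ell$ are constant.

*Step 1: smoothed test functions.* Let $f$ have a $1$-Lipschitz gradient, and put $f_r(y)=\mathbb Ef(y+\sqrt rZ)$. By Gaussian integration by parts, the derivative of $\nabla^2f_r$ in the direction $\lambda$ is
$$r^{-1/2}\,\mathbb E\big[\nabla^2f(y+\sqrt rZ)\,\lambda Z^{\sf T}\big].$$
By Bessel's inequality, its Frobenius norm is at most $\|\lambda\|/\sqrt r$. Also, $\nabla^2f_{1/2}(0)=\mathbb E\nabla^2f_r(\sqrt{1/2-r}\,Z)$. Therefore
$$\|\nabla^2f_r(y)-\nabla^2f_{1/2}(0)\|_{\rm F}\le2\big(\|y\|+\sqrt{\beta n}\big),\qquad \tfrac12-\beta\le r\le\tfrac12 .\tag{15}$$

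*Step 2: one summand.* Let $x$ be one of the summands and $\Sigma$ its covariance. By Chernoff's bound and (F1), $x\le_{\rm cx}Y/2$ with $Y\sim\mathcal N(0,\beta I)$. By (F2) and (F3), we can write $Y=\phi_x(W_1)$ with $\mathbb E[Y|x]=x$. Here $W$ is a Brownian motion independent of $x$, and each $\phi_x$ is $\sqrt\beta$-Lipschitz.

The martingale $Y_t=\mathbb E[Y\,|\,x,W_{\le t}]$ runs from $x$ to $Y$. It satisfies $dY_t=J_t\,dW_t$, where $J_t$ is a conditional average of Jacobians of $\phi_x$. Thus $A_t=\beta I-J_tJ_t^{\sf T}$ obeys
$$0\preceq A_t\preceq\beta I,\qquad \int_0^1\mathbb E[A_t]\,dt=\Sigma .$$
Apply Itô's formula to $f_{1/2-\beta t}(Y_t)$. Since $\mathbb Ef_{1/2-\beta}(Y)=f_{1/2}(0)$,
$$\mathbb Ef_{1/2}(x)-f_{1/2}(0)=\frac12\int_0^1\mathbb E\operatorname{tr}\big(A_t\nabla^2f_{1/2-\beta t}(Y_t)\big)\,dt .$$
We have $\|A_t\|_{\rm F}\le\beta\sqrt n$ and $\mathbb E\|Y_t\|\le\sqrt{\beta n}$, so (15) yields
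$$\Big|\mathbb Ef_{1/2}(x)-f_{1/2}(0)-\tfrac12\operatorname{tr}\big(\Sigma\nabla^2f_{1/2}(0)\big)\Big|\le2n\beta^{3/2}.$$
The same estimate holds for $\tilde x\sim\mathcal N(0,\Sigma)$, using $Y_t=\tilde x+(\beta I-\Sigma)^{1/2}W_t$. Hence $|\mathbb Ef_{1/2}(x)-\mathbb Ef_{1/2}(\tilde x)|\le4n\beta^{3/2}$.

*Step 3: the sum.* The class of test functions is closed under translation, so we can replace the summands one at a time. With $z'\sim\mathcal N(0,I/2)$, (F4) gives
$$W_2^2\Big(\sum x_\ell+z',\ \sum\tilde x_\ell+z'\Big)\le16\,nk\beta^{3/2}.$$
Now add the other half of the noise. By convexity of the divergence and $D(\mathcal N(y,I/2)\|\mathcal N(y',I/2))=\|y-y'\|^2$,
$$D\Big(\sum x_\ell+z\,\Big\|\,\sum\tilde x_\ell+z\Big)\le16\,nk\beta^{3/2}.$$
The means and covariances agree, so this divergence equals the entropy deficit.

*Step 4: conditioning.* In general, apply Step 3 given $U=(U_1,\dots,U_k)$. Let $V=\sum_\ell\operatorname{Cov}(x_\ell|U_\ell)$. On positive semidefinite matrices, the second derivative of $\log\det(I+\cdot)$ in a direction $X$ is at least $-\|X\|_{\rm F}^2$. Consequently,
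$$\mathbb E\log\det(I+V)\ge\log\det(I+\mathbb EV)-\tfrac12\mathbb E\|V-\mathbb EV\|_{\rm F}^2 .$$
By independence, the last expectation is at most $nk\theta^2\le nk\theta^{3/2}$. ∎

## Appendix E: Proof of Proposition 2

We may assume that each $v_\ell$ is finitely supported. Indeed, rounding its coordinates toward zero onto finer and wider finite symmetric grids preserves the independence, symmetry and moment bound of Lemma 1, and mutual information is lower semicontinuous. Put $d=(\tau'+1)n\le2\tau'n$.

*Step 1: construction.* Start with $N_{\mathcal W}=I/(1+\tau P)$. Given the invariant matrix $N_B\succ0$ of a square $B$ of level $s$, put
$$\theta_B=\Lambda_s\mu_s^3/k_B,\qquad Q_B=\theta_B\,N_B[1/g_s].$$
For $\ell\in\mathcal A_B$, let $U_{\ell,s}$ attain $\varphi_\ell(Q_B)$ in (5), with an invariant mean conditional covariance $\Sigma_{\ell,s}$. Each description is generated from $v_\ell$ alone. By Lemma 2,
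$$\Sigma_{\ell,s}[g_s]\preceq\theta_BN_B .\tag{16}$$
Give every child $B'$ of $B$ the same matrix
$$N_{B'}=N_B+\mu_s^{-3}\sum_{\ell\in\mathcal A_B}\Sigma_{\ell,s}[g_s].\tag{17}$$

*Step 2: information in the descriptions.* Let $\Omega_s$ be the sum of $\varphi_\ell(Q_B)$ over all squares $B$ of level $s$ and all $\ell\in\mathcal A_B$. For $\ell\in\mathcal A_{B'}$, use $U_{\ell,s}$ as a candidate in $\varphi_\ell(Q_{B'})$. Since $k_{B'}\le k_B$,
$$\varphi_\ell(Q_{B'})\le\varphi_\ell(Q_B)+\frac{k_B\,(g_{s+1}/g_s)^2}{2\Lambda_{s+1}\mu_{s+1}^3}\operatorname{tr}\big(N_{B'}^{-1}\Sigma_{\ell,s}[g_s]\big).$$
By (17), the traces sum over $\ell\in\mathcal A_B$ to at most $\mu_s^3d$. By (7), therefore,
$$\Omega_{s+1}\le\Omega_s+\frac d{2\alpha_s}\sum_{B\text{ of level }s}k_B .\tag{18}$$
Moreover $Q_{\mathcal W}\succeq qI$, so Lemmas 1 and 2 give
$$\Omega_0\le c\,d\,|\mathcal A|\,(N_{\rm a}P/q)^{1/4}.\tag{19}$$

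*Step 3: raising the noise.* Fix $j\in\mathcal J$ and put $F_s=\Pi_jN_{B_s}\Pi_j^{\sf T}$. These matrices increase with $s$, and they satisfy $F_0\preceq I$ and $F_s\succeq N_{B_s}^e\succ0$. Let $z_s\sim\mathcal N(0,F_s)$ have independent increments. Write
$$H=H_{b(j)j},\qquad v=v_{b(j)},\qquad \iota=\sum_{\ell\in\mathcal A\setminus\{b(j)\}}H_{\ell j}v_\ell,\qquad y^{(s)}=Hv+\iota+z_s .$$
The observation $y_j$ is a degraded version of $y^{(0)}$. Since independent noise increases entropy,
$$I(w_j;y_j|w_{<j})\le I(w_j;y^{(\sigma)}|w_{<j})+h(y^{(\sigma)}|w_{<j},w_j)-h(y^{(0)}|w_{<j},w_j).$$
The difference of entropies equals $I(z_\sigma-z_0;y^{(\sigma)}|w_{<j},w_j)$, which can only grow if $v$ is revealed. Hence
$$I(w_j;y_j|w_{<j})\le I(w_j;y^{(\sigma)}|w_{<j})+\sum_{s<\sigma}D_s,\qquad D_s=h(\iota+z_{s+1})-h(\iota+z_s).\tag{20}$$

*Step 4: the cost of one level.* We show that $D_s\le\frac n2\Delta_s$. Write $B=B_s$. We have $D_s=I(z_{s+1}-z_s;\iota+z_{s+1})$, which can only grow if information about the interferers is revealed.

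First reveal $\iota$ itself. By (16), $F_{s+1}\preceq(1+\Lambda_s)F_s$, so $D_s\le\frac n2\log(1+\Lambda_s)$.

Alternatively, reveal $U_{\ell,s}$ for the good BSs and $v_\ell$ for the other interferers. What remains of $\iota$ is the sum over good $\ell$ of
$$x_\ell=H_{\ell j}\big(v_\ell-\mathbb E[v_\ell|U_{\ell,s}]\big).$$
This sum has covariance $V=\sum_{\text{good }\ell}H_{\ell j}\Sigma_{\ell,s}H_{\ell j}^{\sf T}$. By Lemma 2 and (3), each $x_\ell$ is conditionally $\mu_s^2\theta_BF_s$-subgaussian, and $\mu_s^2\theta_B\le\mu_s^6/k_s$. There are at most $k_s$ summands. Bound the first entropy by its Gaussian maximum and the second by Lemma 3. Concavity of $\log\det$ then gives
$$\frac2nD_s\le\frac1n\operatorname{tr}\big((F_s+V)^{-1}(F_{s+1}-F_s)\big)+\frac{c\,\mu_s^9}{\sqrt{k_s}} .$$
Applying (4) to the good terms of (17), and (16) to what is left,
$$F_{s+1}-F_s\preceq\frac V{\mu_s}+\frac{\Lambda_s}{k_s}\Big(\beta_sF_s+\sum_{\ell\in\mathcal A_B}\Gamma_{\ell j}N_B^e\Big).$$
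The matrix $F_s+V$ dominates each of $V$, $F_s$ and $N_B^e$, and $\Gamma_{\ell j}$ commutes with $N_B^e$. This gives the second bound in (12).

*Step 5: the remaining rate.* With $U=U_{b(j),\sigma}$,
$$I(w_j;y^{(\sigma)}|w_{<j})\le I(w_j;U|w_{<j})+I(v;Hv+z_\sigma|U).$$
The last term is at most $\frac12\log\det(I+F_\sigma^{-1}H\Sigma_{b(j),\sigma}H^{\sf T})$. By (3), (16) and $\theta_{B_\sigma}\le\mu_\sigma^4/k_\sigma$, this is at most $n/2$ times the last term of (13).

For each $\ell$ and $s$, the chain rule gives
$$\sum_{j:\,b(j)=\ell}I(w_j;U_{\ell,s}|w_{<j})\le I(v_\ell;U_{\ell,s}).$$
The terms $I(w_j;U|w_{<j})$ thus sum over $\mathcal J$ to at most $\sum_{s=0}^S\Omega_s$. Combining this with (18)–(20) proves (14). ∎

## Appendix F: Proof of Proposition 3

Let $n_{\sf u}$ and $n_{\sf b}$ be the numbers of users and BSs in $\mathcal W$. They are independent, with means $KR^2$ and $R^2$. By (11), at each level,
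$$\sum_{\mathcal J}\sum_Bk_B\le2n_{\sf u}+KR^2,\qquad \tau'\sum_{\mathcal J}\sum_Bk_B\le X .\tag{21}$$
Here $X=2n_{\sf u}+KR^2$ for orthogonal pilots and $X=\tau(n_{\sf b}+2R^2)$ otherwise. In both cases $\mathbb E[X]=3\vartheta KR^2$.

*Step 1: regular users.* Call user $j$ *regular* at level $s$ if:

- (R1) its distance to the boundary of $B_s$ is at least $\sqrt{m_s}/\alpha_s$;
- (R2) $1/\alpha_s\le\chi_{\ell j}\le\alpha_s$ for every BS $\ell$ in $B_s$;
- (R3) $|\Phi_{\sf b}\cap B_s|+2m_s\le\alpha_sm_s$, so that $k_s\le\alpha_sm_s$;
- (R4) either $s=S$, or $k_{s+1}/m_{s+1}\ge k_s/(\alpha_sm_s)$.

The first three conditions do not depend on the scheme. Each fails for a uniformly placed user with probability at most $c/\alpha_s$. For (R2), use a union bound over the BSs and the moments of $\chi$ of order $\pm(T^4+1)$. For (R3), use Markov's inequality.

Suppose that (R3) holds and (R4) fails for a user in a child $B'$ of $B$. Then
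$$k_{B'}<\frac{m_{s+1}}{m_s}\,\frac{k_B}{\alpha_s}\le m_{s+1},$$
so (11) implies $u_{B'}\le k_{B'}$. Thus $B$ contains at most $k_B/\alpha_s$ such users of the group. By (21), the total number of users irregular at level $s$ is bounded by a variable that does not depend on the scheme and has mean at most $cKR^2/\alpha_s$.

If $j$ is regular at levels $s,\dots,s+T$, every BS $\ell$ in $B_s\setminus B_{s+T}$ satisfies
$$g_s/\mu_s\le2^{-\eta/2}g_s/\alpha_s\le G_{\ell j}\le\alpha_s^{1+\eta}m_{s+T}^{-\eta/2}\le\mu_sg_s ,\tag{22}$$
by (9) and for $m^\circ$ large enough.

*Step 2: a crude bound.* Put $G_j^{\max}=\max_\ell G_{\ell j}$. For any $s\le\sigma$, (8) shows that the terms of (13) from level $s$ on, including the last one, total at most
$$\eta'\log m_s+2\log^+G_j^{\max}.\tag{23}$$

*Step 3: a walk through the levels.* Fix $j$. Call level $s$ *usable* if $s+T\le S$, user $j$ is regular at levels $s,\dots,s+T$, and $k_s\ge\mu_s^{20}$. Starting at $s=0$, apply the first of the following rules that fits.

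1. If $s$ is not usable, stop and apply (23).
2. If $s=\sigma$, stop.
3. If $k_{s+T}\le k_s/\Lambda_s^2$, take a *free step* to $s+1$.
4. Otherwise, take a *paid step* to $s+T$, and stop there if $\sigma<s+T$.

In a free step, (22) gives $\beta_s\le k_{s+T}+1$. Hence (12) gives $\Delta_s\le c/\alpha_s+\zeta_{j,s}$, where
$$\zeta_{j,s}=\mathbb 1\{k_s\ge\mu_s^{20}\}\,\frac{\Lambda_s}{k_s}\sum_{\ell\in\mathcal A_{B_s}}\gamma_{\ell j}.$$
In a paid step, (8) bounds the terms $\Delta_{s'}$ with $s\le s'<\min\{s+T,\sigma\}$ by the *payment* $\eta'\log(m_s/m_{s+T})$.

If the walk stops under rule 2 or 4, then $b(j)\in B_s\setminus B_{s+T}$, so $G_j\le\mu_sg_\sigma$ by (22). Also $k_\sigma\ge\mu_s^{18}$. The last term of (13) is then at most $1$.

*Step 4: the payments.* Define the potential $\psi_s=\log(Lk_s/m_s)$. It is nonnegative by (11), and at most $\log L+\log\alpha_s$ at a regular level. A free step lowers it by at most $\log\alpha_s$, by (R4). In a paid step, (9) gives
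$$\psi_{s+T}-\psi_s\ge\log\frac{m_s}{m_{s+T}}-2\log\Lambda_s\ge\Big(1-\frac{5\eta}T\Big)\log\frac{m_s}{m_{s+T}} .\tag{24}$$
The right side is at least $0.475\,T^{-1}\log m_s$, and the left side is at most $\log L+T^{-4}\log m_s$. A paid step therefore requires $\log m_s\le3T\log L$. If the first one occurs at level $s_1$, then (6) gives
$$\sum_{s\ge s_1}\log\alpha_s\le T^{-2}\log m_{s_1}\le\frac3T\log L .$$

Let $s_2$ be the final level of the walk, and let $\eta''=\eta'/(1-20\eta/T)$. Summing (24), the payments total at most
$$\eta''\Big(\psi_{s_2}+\frac3T\log L\Big).\tag{25}$$
If there was a paid step, $j$ is regular at $s_2$ and $\psi_{s_2}\le(1+3/T)\log L$. The payments thus never exceed $\eta''(1+6/T)\log L=\eta_T\log L$.

It remains to bound the term $\eta'\log m_{s_2}$ of (23) when the walk stops under rule 1. There are three cases.

- If $k_{s_2}<\mu_{s_2}^{20}$, then $\eta'\log m_{s_2}\le\eta''(\log L-\psi_{s_2})$. Added to (25), this is still at most $\eta_T\log L$.
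- If $s_2+T>S$, then $\log m_{s_2}\le2\log m_*$ by (9).
- If $j$ is irregular at a level $s\in[s_2,s_2+T]$, then $\log m_{s_2}\le2\log m_s$ by (9).

Altogether, using (10) for the free steps,
$$E_j\le\eta_T\log L+c+2\eta'\log m_*+2\log^+G_j^{\max}+\sum_s\zeta_{j,s}+2\eta'\!\!\sum_{s:\,j\text{ irregular at }s}\!\!\log m_s .\tag{26}$$

*Step 5: averaging.* Sum (14) over the groups and insert (26). Each resulting term is bounded by a variable that does not depend on the scheme.

- The irregular users contribute at most $cKR^2$ on average, by Step 1 and (10).
- By Campbell's formula, $\mathbb E\sum_j\log^+G_j^{\max}\le KR^2\int_{\mathbb R^2}\mathbb E\log^+(\chi\|x\|^{-\eta})\,dx=cKR^2$.
- By item 3 of Lemma 1, the terms $\zeta_{j,s}$ of one group in one square $B$ sum to at most $\mathbb 1\{k_B\ge\mu_s^{20}\}\,\tau'\Lambda_s\le\tau'k_B/\alpha_s$. By (21) and (10), these terms and the middle term of (14) have total mean at most $cKR^2$.
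- The last terms of (14) total at most
$$c\,(S+1)\,\tau\,n_{\sf b}\Big(N_{\rm a}P(1+\tau P)(n_{\sf u}+R^2)R^{-\eta}\Big)^{1/4}.$$
For fixed $N_{\rm a}$ and $P$, its mean is $o(R^2)$, because $\eta>2$ and $S=O(\log R)$.

The messages are independent, so $I(w_j;y_j)\le I(w_j;y_j|w_{<j})$. A code occupies $MN_{\rm c}$ symbols, while $n/2=M(N_{\rm c}-\tau)$. Fano's inequality now gives, for all $N_{\rm a}$ and $P$,
$$\limsup_{R\to\infty}\frac{\mathbb E[C_R]}{R^2}\le\Big(1-\frac\tau{N_{\rm c}}\Big)K\big(\eta_T\log L+4\eta'T^4\log\vartheta+c\big).$$
Since $4\eta'\le5\eta$, the cases $\vartheta=1$ (orthogonal pilots) and $\vartheta=L$ give the two claims. ∎

## References

[1] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, 2010.

[2] T. Bai and R. W. Heath Jr., "Asymptotic coverage probability and rate in massive MIMO networks," arXiv:1305.2233.

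[3] E. Björnson, E. G. Larsson, and M. Debbah, "Massive MIMO for maximal spectral efficiency: How many users and pilots should be allocated?" arXiv:1412.7102.

[4] G. George, A. Lozano, and M. Haenggi, "Massive MIMO forward link analysis for cellular networks," arXiv:1811.00110.

[5] A. Ashikhmin, L. Li, and T. L. Marzetta, "Interference reduction in multi-cell massive MIMO systems with large-scale fading precoding," *IEEE Trans. Inf. Theory*, 2018.

[6] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," *IEEE Trans. Wireless Commun.*, 2018.

[7] R. R. Müller, L. Cottatellucci, and M. Vehkaperä, "Blind pilot decontamination," *IEEE J. Sel. Topics Signal Process.*, 2014.

[8] M. Shahrbaf Motlagh, S. Majhi, P. Mitran, and H. Ochiai, "On downlink interference decoding in multi-cell massive MIMO systems," arXiv:2110.07107.

[9] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

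[10] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[11] A. Lozano, R. W. Heath Jr., and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, 2013.

[12] G. Villacrés and T. Koch, "Wireless networks of bounded capacity," arXiv:1507.00131.

[13] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[14] T. Austin, "Measure concentration and the weak Pinsker property," arXiv:1705.00302.

[15] R. van Handel, "On the subgaussian comparison theorem," arXiv:2512.18588.

[16] D. M. Hua, A. Song, and S. Tudose, "On Talagrand's convexity conjecture," arXiv:2605.10908.

[17] R. Eldan, D. Mikulincer, and A. Zhai, "The CLT in high dimensions: Quantitative bounds via martingale embedding," *Ann. Probab.*, 2020.

[18] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

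[19] T. L. Marzetta, E. G. Larsson, H. Yang, and H. Q. Ngo, *Fundamentals of Massive MIMO*. Cambridge Univ. Press, 2016.

[20] L. A. Caffarelli, "Monotonicity properties of optimal transportation and the FKG and related inequalities," *Commun. Math. Phys.*, 2000.

[21] K. Bołbotowski and G. Bouchitté, "Sharp inequalities between Zolotarev and Wasserstein distances in $\mathrm P_2(\mathbb R^d)$," arXiv:2511.00232.
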